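# A short proof of the exact error expansion for kernel ridge estimation of functional moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Li proved a $1+o_{\mathbb P}(1)$ expansion for the error of tensor-product kernel ridge regression, used to estimate the $r$-th moment function of a random curve from noisy discrete observations. We give a short, self-contained proof. After one linearization, a single application of Bessel's inequality bounds all the covariances, and Chebyshev's inequality concentrates the variance. The one operator-norm estimate we need is proved from the scalar Hölder inequality. The argument uses none of the original source conditions, and it weakens the requirement $(\log 1/\lambda)^{r-1}=o(m)$ to $\log(1/\lambda)=o(m)$ for $r\ge2$.

## 1. The theorem

### 1.1 Setting

We use the setting of Ding and Li [DL]. Let $\mathcal I$ be a compact metric space with a Borel probability measure $\rho$, and let $X$ be a jointly measurable random function on $\mathcal I$. We observe
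$$y_{il}=X_i(t_{il})+\varepsilon_{il},\qquad 1\le i\le n,\quad 1\le l\le m .$$
The $X_i$ are copies of $X$, the $t_{il}$ have law $\rho$, and the $\varepsilon_{il}$ have mean $0$ and variance $\sigma^2$. All of these are independent. Write $\mathcal T=(t_{il})$.

Fix $r\ge1$, assume $m\ge r$, and write $L^2=L^2(\rho^{\otimes r})$. Put
$$\mu_q=\mathbb E X^{\otimes q},\qquad \mu_0=1,\qquad \mu=\mu_r,\qquad \Sigma_r(t;t')=\operatorname{Cov}\big(X^{\otimes r}(t),X^{\otimes r}(t')\big).$$
Let $\mathcal J$ be the set of ordered $r$-tuples of distinct elements of $\{1,\dots,m\}$. For $j\in\mathcal J$, put $t_{ij}=(t_{ij_1},\dots,t_{ij_r})$ and $Y_{ij}=\prod_a y_{ij_a}$. Then $\mathbb E[Y_{ij}\mid\mathcal T]=\mu(t_{ij})$. The symbol $\hat P$ denotes the average over all $i\le n$ and $j\in\mathcal J$, with functions evaluated at $t_{ij}$.

Let $k$ be a continuous kernel with RKHS $\mathcal H$, integral operator $T$, and Mercer expansion $k(x,x')=\sum_p\lambda_pe_p(x)e_p(x')$ on $\mathcal I\times\mathcal I$. The $e_p$ are continuous and orthonormal in $L^2(\rho)$, and $\lambda_1\ge\lambda_2\ge\dots>0$. Assumptions 1 and 2 of [DL] read as follows.

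* **(K1)** $\lambda_p\asymp p^{-\beta}$ for some $\beta>1$.
* **(K2)** There is a constant $M$ with $\sum_{\lambda_p\ge u}e_p(x)^2\le M\,\#\{p:\lambda_p\ge u\}$ for all $x\in\mathcal I$ and $u>0$.

The estimator is
$$\hat\mu=\operatorname*{arg\,min}_{f\in\mathcal H^{\otimes r}}\ \hat P(Y-f)^2+\lambda\|f\|_{\mathcal H^{\otimes r}}^2 .$$
With $T_r=T^{\otimes r}$ and $K_t=\bigotimes_a k(t_a,\cdot)$, define
$$B=\|\lambda(T_r+\lambda)^{-1}\mu\|_{L^2},\qquad \kappa(t;t')=\big\langle (T_r+\lambda)^{-1}K_t,\ (T_r+\lambda)^{-1}K_{t'}\big\rangle_{L^2}.$$
Let $t,t'\in\mathcal I^r$, $s,s'\in\mathcal I^{r-1}$ and $\xi\in\mathcal I$ have independent coordinates of law $\rho$. Set
$$\begin{aligned}
V_{\rm curve}&=\mathbb E\big[\Sigma_r(t;t')\,\kappa(t;t')\big],\\
V_{\rm point}&=r\,\mathbb E\big[\Sigma_r(\xi,s;\xi,s')\,\kappa(\xi,s;\xi,s')\big],\\
V_{\rm noise}&=r\,\mathbb E\big[\mu_{2r-2}(s,s')\,\kappa(\xi,s;\xi,s')\big],\\
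V&=\frac{V_{\rm curve}}{n}+\frac{V_{\rm point}+\sigma^2V_{\rm noise}}{mn}.
\end{aligned}$$

For a multi-index $\nu$ of any length, write
$$e_\nu=\bigotimes_a e_{\nu_a},\qquad \Lambda_\nu=\prod_a\lambda_{\nu_a},\qquad x_\nu=\prod_a\langle X,e_{\nu_a}\rangle_{L^2(\rho)},$$
with empty products equal to $1$. Finally, put
$$N=mn,\qquad D=\lambda^{-1/\beta},\qquad \ell=\log(1/\lambda).$$
Implied constants never depend on $n$, $m$ or $\lambda$, and $\lambda$ is taken sufficiently small.

### 1.2 Statement

**Theorem.** *Assume (K1), (K2), $\sigma^2>0$, and:*

* **(X1)** *$\mu\in L^2$, and $\operatorname{Var}(Y_{ij}\mid\mathcal T)\le\Gamma$ almost surely for some constant $\Gamma$;*
* **(X2)** *$\operatorname{Var}(x_\nu)>0$ for some $\nu\in\mathbb N^r$.*

*Let $\lambda=\lambda(n,m)\to0$ satisfy*
$$D\,\ell^{2r-1}=o(N),\qquad\text{and, if } r\ge2,\quad \ell=o(m).\tag{1}$$
*Then, with $\bar\mu=\mathbb E[\hat\mu\mid\mathcal T]$,*
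$$\mathbb E\big[\|\hat\mu-\bar\mu\|_{L^2}^2\mid\mathcal T\big]=(1+o_{\mathbb P}(1))\,V,\qquad \|\bar\mu-\mu\|_{L^2}^2=(1+o_{\mathbb P}(1))\,B^2 .$$
*Consequently,*
$$\mathbb E\big[\|\hat\mu-\mu\|_{L^2}^2\mid\mathcal T\big]=(1+o_{\mathbb P}(1))\,V+(1+o_{\mathbb P}(1))\,B^2.\tag{2}$$

Condition (X1) gives $\mathbb E\|X\|_{L^2(\rho)}^{2r}\le\mathbb EY_{ij}^2<\infty$, so (X2) makes sense. A sufficient condition for (X1) is $\sup_x\mathbb E X(x)^{2r}<\infty$.

### 1.3 The theorem of Ding and Li is a special case

Theorem 1 of [DL] asserts (2) under (K1), (K2), $\sigma^2>0$ and the following hypotheses. Items (a)–(c) are their Assumption 4.

* (a) The functions $\Sigma_r$ and $\mu_2,\mu_4,\dots,\mu_{2r-2}$ are bounded.
* (b) $\Sigma_r$ and $\mu_{2r-2}$ are nonzero elements of tensor powers of interpolation spaces $\operatorname{Ran}T^{\alpha/2}$ with $\alpha>1/\beta$.
* (c) $\mu$ is nonzero and satisfies a source condition of order greater than $1/\beta$. If the order is below $2$, its spectral tail also satisfies a matching lower bound.
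* (d) $\lambda\to0$, $\lambda=\Omega(N^{-\theta})$ for some $0<\theta<\beta$, and $\ell^{r-1}=o(m)$.

These imply our hypotheses. First, (c) includes $\mu\in L^2$. Writing $t=t_{ij}$ and expanding $\mathbb E_X\prod_a(X(t_a)^2+\sigma^2)$ gives
$$\operatorname{Var}(Y_{ij}\mid\mathcal T)=\Sigma_r(t;t)+\sum_{A\subsetneq\{1,\dots,r\}}\sigma^{2(r-|A|)}\mu_{2|A|}(t_A,t_A),$$
which is bounded by (a). So (X1) holds.

Next, by (b), $\Sigma_r$ is a nonzero element of the closed span of the functions $e_\nu\otimes e_{\nu'}$. Its coefficients are $\operatorname{Cov}(x_\nu,x_{\nu'})$. One of them is nonzero, so (X2) holds.

Finally, (d) gives $N\to\infty$, $D\lesssim N^{\theta/\beta}$ and $\ell\lesssim\log N$. For $r\ge2$ it also gives $\ell\le\ell^{r-1}=o(m)$. So (1) holds.

### 1.4 Previous work and what is new

Rates for $r=1,2$ are due to Cai and Yuan [CY1, CY2], and for general spectral regularization to Gupta and Sriperumbudur [GS]. For regression with independent observations, Li, Gan, Shi and Lin [LGSL] proved $1+o_{\mathbb P}(1)$ expansions and introduced (K2). Mourtada and Rosasco [MR] gave an elementary proof of risk upper bounds for well-specified ridge regression.

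The expansion (2) is due to Ding and Li, and theirs is the only proof I know. The contribution here is a simpler proof, which also needs fewer hypotheses.

| Task | Proof in [DL] | This proof |
|---|---|---|
| Variance terms | Expansion in powers of $\sigma^2$, two auxiliary operators, eight trace estimates | One covariance bound for signal and noise together (Lemma 4) |
| Scalar and vector fluctuations | Three exponential inequalities for $U$-statistics | One second-moment bound (Lemma 2) |
| Empirical operator | A Bernstein inequality for operator-valued $U$-statistics, built on the Tropp–Minsker method | Hölder's inequality for rank-one summands (Lemma 3) |
| Tensor spectrum | Divisor sums and asymptotics of rearranged eigenvalues | Two integrals (Lemma 1) |
| Bias | Sup-norm bounds and upper and lower source conditions | One line, (6), for any $\mu\in L^2$ |

Several ingredients are classical. Whitening and linearizing at the population ridge solution are standard [CDV, HKZ]. Sorting pairs of tuples by overlap and averaging over disjoint blocks are due to Hoeffding [H1, H2]. These devices also appear in [DL]. The choice of exponent in Lemma 1 is Rankin's trick. Lemma 3 is a form of Rudelson's inequality [R, O]. Its proof follows the one-summand-at-a-time scheme of Ahlswede and Winter [AW], with Hölder's inequality in place of the Golden–Thompson inequality. No result from these papers is used without proof.

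## 2. Linearization

Replacing $k$ by $k/\lambda_1$ and $\lambda$ by $\lambda/\lambda_1^r$ leaves $\hat\mu$, $B$ and $V$ unchanged and preserves the hypotheses. So assume $\lambda_1=1$.

For a weight $g:\mathbb N^q\to[0,\infty)$, write
$$[g]=\sup_{t\in\mathcal I^q}\ \sum_{\nu\in\mathbb N^q}g(\nu)\,e_\nu(t)^2 .$$

**Lemma 1.**

1. *$[p\mapsto\lambda_p^\alpha]\lesssim(\alpha-1/\beta)^{-1}$, uniformly for $1/\beta<\alpha\le2$.*
2. *For $1\le q\le r$, the weight $g_q(\nu)=\min(1,\Lambda_\nu/\lambda)$ on $\mathbb N^q$ satisfies $[g_q]\lesssim D\,\ell^{q-1}$.*

*Proof.* By (K1) and (K2), $G_x(u):=\sum_{\lambda_p\ge u}e_p(x)^2\lesssim u^{-1/\beta}$. Part 1 follows from
$$\sum_p\lambda_p^\alpha e_p(x)^2=\int_0^1\alpha u^{\alpha-1}G_x(u)\,du .$$
Likewise, uniformly for $z>0$ and $1/\beta<\alpha\le1$,
$$\sum_p\min(1,\lambda_p/z)\,e_p(x)^2=\frac1z\int_0^{\min(z,1)}G_x(u)\,du\lesssim\min(z^{-1/\beta},z^{-1})\le z^{-\alpha}.$$
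Use this to sum over $\nu_1$, with $z=\lambda/(\lambda_{\nu_2}\cdots\lambda_{\nu_q})$. Then use part 1 for each remaining coordinate. This gives
$$[g_q]\lesssim\lambda^{-\alpha}(\alpha-1/\beta)^{-(q-1)}.$$
Take $\alpha=1/\beta+1/\ell$, for which $\lambda^{-\alpha}=eD$. ∎

For $\nu\in\mathbb N^r$, define
$$w_\nu=\frac{\Lambda_\nu}{\Lambda_\nu+\lambda},\qquad \varphi(t)=\big(\sqrt{w_\nu}\,e_\nu(t)\big)_\nu,\qquad W=\operatorname{diag}(w_\nu).$$
We work in the Hilbert space of square-summable sequences indexed by $\mathbb N^r$. Since $w_\nu\le g_r(\nu)$, Lemma 1 gives a number $L\ge1$ such that
$$\sup_t\|\varphi(t)\|^2\le L\asymp D\,\ell^{r-1},\qquad \mathbb E\,\varphi\varphi^\top=W\preceq I,\qquad \sum_\nu w_\nu\le L.\tag{3}$$

Let $Jv$ be the function $t\mapsto\langle v,\varphi(t)\rangle$. Then $\|Jv\|_{L^2}\le\|v\|$. Also $(T_r+\lambda)^{-1}K_t=J\varphi(t)$, so
$$\kappa(t;t')=\langle J\varphi(t),J\varphi(t')\rangle_{L^2}=\sum_\nu w_\nu^2\,e_\nu(t)e_\nu(t').\tag{4}$$
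By (3), $\sum_\nu w_\nu|e_\nu(t)e_\nu(t')|\le L$. This justifies the exchanges of sums and expectations below.

The functions $\sqrt{\Lambda_\nu}\,e_\nu$ form an orthonormal basis of $\mathcal H^{\otimes r}$. Hence $J$ is a bijection onto $\mathcal H^{\otimes r}$, and $\lambda\|Jv\|^2_{\mathcal H^{\otimes r}}=\langle v,(I-W)v\rangle$. So $\hat\mu=J\hat v$, where $\hat v$ solves the normal equation
$$(I+\Delta)\hat v=\hat P[Y\varphi],\qquad \Delta:=\hat P[\varphi\varphi^\top]-W.$$
The operator $I+\Delta$ is invertible, because $I+\Delta\succeq I-W\succeq\frac{\lambda}{1+\lambda}I$.

Put $v_*=\mathbb E[\mu\varphi]$ and $b=\mu-Jv_*$. Then $b=\lambda(T_r+\lambda)^{-1}\mu$, so $\|b\|_{L^2}=B$. Moreover $\mathbb E[b\varphi]=(I-W)v_*$. Define
$$\zeta_{ij}=Y_{ij}-\mu(t_{ij}),\qquad Z=\hat P[\zeta\varphi],\qquad Z'=\hat P[b\varphi]-\mathbb E[b\varphi].$$
Subtracting $(I+\Delta)v_*=\hat P[(Jv_*)\varphi]+\mathbb E[b\varphi]$ from the normal equation gives
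$$(I+\Delta)(\hat v-v_*)=Z+Z'.$$
Both $\Delta$ and $Z'$ are functions of $\mathcal T$, while $\mathbb E[Z\mid\mathcal T]=0$. Therefore
$$\hat\mu-\bar\mu=J(I+\Delta)^{-1}Z,\qquad \bar\mu-\mu=-b+J(I+\Delta)^{-1}Z'.\tag{5}$$

Section 3 shows that $Z'$ and $\Delta$ are negligible. Section 4 computes the size of $JZ$.

## 3. The negligible terms

**Lemma 2.** *Let $(U_a)$ be a finite family of square-integrable random vectors in a Hilbert space. Suppose each $U_a$ is pairwise independent of all but a proportion at most $\pi$ of the family, itself included. Then*
$$\mathbb E\big\|\operatorname{avg}_a(U_a-\mathbb EU_a)\big\|^2\le\pi\,\operatorname{avg}_a\mathbb E\|U_a\|^2 .$$

*Proof.* Expand the square. An independent pair contributes zero. Any other pair $(a,a')$ contributes at most $\frac12(\mathbb E\|U_a\|^2+\mathbb E\|U_{a'}\|^2)$. ∎

A given $t_{ij}$ shares a design point with a proportion at most $r^2/N$ of all the tuples $t_{i'j'}$. So Lemma 2, (3) and (1) give
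$$\mathbb E\|Z'\|^2\le\frac{r^2L}{N}\,B^2=o(1)\,B^2.\tag{6}$$

**Lemma 3.** *Let $\varphi_1,\dots,\varphi_R$ be independent copies of a random vector $\varphi$ in a separable Hilbert space. Suppose that $\|\varphi\|^2\le L$ and $W=\mathbb E\varphi\varphi^\top\preceq I$, where $L\ge1$ and $L\log(2L)\le R$. Then*
$$\mathbb E\Big\|\frac1R\sum_{i\le R}\varphi_i\varphi_i^\top-W\Big\|\le4\sqrt{\frac{L\log(2L)}{R}}.$$

*Proof.* Let $S_i=\sum_{a\le i}\eta_a\varphi_a\varphi_a^\top$, where the $\eta_a$ are independent uniform signs. By symmetrization, the left side is at most $\frac2R\mathbb E\|S_R\|$.

Fix a symmetric finite-rank operator $S$ and an even $d\ge2$, and expand $\operatorname{Tr}(S+\eta\varphi\varphi^\top)^d$. There are $\binom dh$ words with $h$ factors $\eta\varphi\varphi^\top$. For odd $h$ they have mean zero. For even $h\ge2$, cyclicity shows that each has trace of the form
$$\prod_{a=1}^h\langle\varphi,S^{d_a}\varphi\rangle,\qquad d_a\ge0,\quad d_1+\dots+d_h=d-h .$$
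The spectral measure of $S$ at $\varphi$ has mass $\|\varphi\|^2$, and $d-h$ is even. Applying Hölder's inequality for this measure to each factor bounds the product by
$$\|\varphi\|^{2(h-1)}\langle\varphi,S^{d-h}\varphi\rangle .$$
Its mean is at most $L^{h-1}\operatorname{Tr}(WS^{d-h})$. Here $\operatorname{Tr}(WS^{d-h})$ is at most $\operatorname{Tr}S^{d-h}$ if $h<d$, and at most $L$ if $h=d$.

Put $\tau_d(i)=\mathbb E\operatorname{Tr}S_i^d$ for even $d\ge2$, and put $\tau_0(i)=L$. Conditioning on $S_i$, we obtain
$$\tau_d(i+1)\le\tau_d(i)+\sum_{h=2,4,\dots,d}\binom dhL^{h-1}\tau_{d-h}(i).$$
For $0<u\le1/L$, the series $F_i=\sum_{d\text{ even}}\tau_d(i)u^d/d!$ therefore satisfies
$$F_0=L,\qquad F_{i+1}\le F_i\Big(1+\frac{\cosh(uL)-1}{L}\Big)\le F_i\,e^{u^2L}.$$
By Jensen's inequality and $L\ge1$,
$$e^{u\mathbb E\|S_R\|}\le2\,\mathbb E\cosh(u\|S_R\|)\le2F_R\le2L\,e^{Ru^2L}.$$
Take $u=\sqrt{\log(2L)/(RL)}\le1/L$. This gives $\mathbb E\|S_R\|\le2\sqrt{RL\log(2L)}$. ∎

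Cut a permutation of $\{1,\dots,m\}$ into $\lfloor m/r\rfloor$ consecutive $r$-tuples, discarding any remainder, and use these tuples on every curve. This produces $R=n\lfloor m/r\rfloor\ge N/(2r)$ independent points of law $\rho^{\otimes r}$. The mean of the corresponding empirical averages, over all permutations, is $\hat P$. Since $L\log(2L)\lesssim D\ell^r=o(N)$, the triangle inequality and Lemma 3 give
$$\mathbb E\|\Delta\|\lesssim\sqrt{L\log(2L)/N}\to0.\tag{7}$$

## 4. The linear term

Put $Q=\mathbb E\big[\|JZ\|_{L^2}^2\mid\mathcal T\big]$. We prove that
$$\mathbb E\|Z\|^2\lesssim V\qquad\text{and}\qquad Q=(1+o_{\mathbb P}(1))\,V.\tag{8}$$

### 4.1 A lower bound for $V$

Write $\nu=(p,\omega)$ with $p\in\mathbb N$ and $\omega\in\mathbb N^{r-1}$. Substituting (4) into the definitions gives
$$\begin{aligned}
V_{\rm curve}&=\sum_\nu w_\nu^2\operatorname{Var}(x_\nu),\\
V_{\rm point}&=r\sum_{p,\omega}w_{(p,\omega)}^2\int e_p(\xi)^2\operatorname{Var}\big(X(\xi)x_\omega\big)\,d\rho(\xi)\ \ge\ 0,\\
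V_{\rm noise}&=r\sum_{p,\omega}w_{(p,\omega)}^2\,\mathbb Ex_\omega^2 .
\end{aligned}$$
By Bessel's inequality, $V_{\rm curve}\le\mathbb E\|X\|_{L^2(\rho)}^{2r}$. By (X2), fix $\nu^*=(p^*,\omega^*)$ with $\operatorname{Var}(x_{\nu^*})>0$. Since $w_{\nu^*}\to1$, we get $V_{\rm curve}\gtrsim1$.

Also $\mathbb Ex_{\omega^*}^2>0$, since otherwise $x_{\nu^*}=0$ almost surely. By (K1), there are $\gtrsim D$ indices $p$ with $\lambda_p\Lambda_{\omega^*}\ge\lambda$, and each has $w_{(p,\omega^*)}\ge\frac12$. So $V_{\rm noise}\gtrsim D$. Since $\sigma^2>0$, we conclude that
$$V_{\rm curve}\asymp1,\qquad nV\gtrsim1+D/m.\tag{9}$$

### 4.2 The covariance bound

Consider one curve, and drop its index $i$. For $j,j'\in\mathcal J$, put
$$\gamma_\nu(j,j')=\mathbb E\big[\zeta_j\,e_\nu(t_j)\;\zeta_{j'}\,e_\nu(t_{j'})\big].$$
This is the same for every curve, as it involves only the first two moments of the errors. Different curves are independent and their terms are centred, so
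$$n\,\mathbb E\|Z\|^2=\operatorname{avg}_{j,j'}\sum_\nu w_\nu\gamma_\nu(j,j'),\qquad n\,\mathbb EQ=\operatorname{avg}_{j,j'}\sum_\nu w_\nu^2\gamma_\nu(j,j').\tag{10}$$

Let $q$ be the number of indices that $j$ and $j'$ share. When $q=1$, call the pair *aligned* if the shared index has the same position in both tuples, and *crossed* otherwise.

**Lemma 4.** *The sum $\sum_\nu w_\nu|\gamma_\nu(j,j')|$ is $O(1)$ if $q=0$, and $O(D\ell^{q-1})$ if $q\ge1$. For a crossed pair it is $O(D^{3/4})$.*

*Proof.* Let $A,A'\subseteq\{1,\dots,r\}$ be the positions of the shared indices in $j$ and in $j'$. We claim that, for any weight $g$ on $\mathbb N^q$,
$$w_\nu^2\le g(\nu_A)\,g(\nu_{A'})\ \text{ for all }\nu\quad\Longrightarrow\quad\sum_\nu w_\nu|\gamma_\nu(j,j')|\le\Gamma\,[g].\tag{11}$$

Let $\mathcal G$ be the $\sigma$-field generated by the curve $X$ and by the design points and errors at the shared indices. Put
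$$c_\nu=\mathbb E[\zeta_je_\nu(t_j)\mid\mathcal G],\qquad c'_\nu=\mathbb E[\zeta_{j'}e_\nu(t_{j'})\mid\mathcal G].$$
Given $\mathcal G$, the two variables being averaged are independent. Hence $\gamma_\nu=\mathbb E[c_\nu c'_\nu]$.

Write $t=t_j$. The factor $e_{\nu_A}(t_A)$ is $\mathcal G$-measurable. The factors $e_{\nu_{A^c}}(t_{A^c})$ form an orthonormal system given $\mathcal G$. For fixed $\nu_A$, Bessel's inequality therefore gives
$$\sum_{\nu_{A^c}}c_\nu^2\le e_{\nu_A}(t_A)^2\;\mathbb E[\zeta_j^2\mid\mathcal G].$$
Multiply by $g(\nu_A)$, sum over $\nu_A$, and take expectations:
$$\mathbb E\sum_\nu g(\nu_A)\,c_\nu^2\le[g]\,\mathbb E\zeta_j^2\le\Gamma\,[g].$$
The same bound holds for $c'_\nu$ and $A'$. The Cauchy–Schwarz inequality now proves (11).

It remains to choose $g$. Recall that every $\lambda_p\le1$.

* If $q=0$, take $g=1$.
* If $q\ge1$, take $g=g_q$. Both $g_q(\nu_A)$ and $g_q(\nu_{A'})$ are at least $w_\nu$, and $[g_q]\lesssim D\ell^{q-1}$ by Lemma 1.
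* If the pair is crossed, then $A=\{a\}$ and $A'=\{a'\}$ with $a\ne a'$. For $\alpha=3/(2\beta)<2$,
$$w_\nu^2\le\min\big(1,\lambda_{\nu_a}\lambda_{\nu_{a'}}/\lambda\big)^2\le\big(\lambda_{\nu_a}\lambda_{\nu_{a'}}/\lambda\big)^\alpha.$$
Take $g(p)=\lambda^{-\alpha/2}\lambda_p^\alpha$. By Lemma 1, $[g]\lesssim\lambda^{-\alpha/2}=D^{3/4}$. ∎

### 4.3 The means

The proportion of pairs $(j,j')$ that share $q$ indices is $O(m^{-q})$. So (10), Lemma 4, (1) and (9) give
$$n\,\mathbb E\|Z\|^2\lesssim1+\frac Dm\sum_{q=1}^r\Big(\frac\ell m\Big)^{q-1}\lesssim1+\frac Dm\lesssim nV.$$
This is the first claim in (8).

To compute $\mathbb EQ$, note that by (4),
$$\sum_\nu w_\nu^2\gamma_\nu(j,j')=\mathbb E\big[\,\mathbb E[\zeta_j\zeta_{j'}\mid\mathcal T]\;\kappa(t_j;t_{j'})\big].$$
For a disjoint pair, $\mathbb E[\zeta_j\zeta_{j'}\mid\mathcal T]=\Sigma_r(t_j;t_{j'})$.

For an aligned pair, permute both tuples in the same way so that $t_j=(\xi,s)$ and $t_{j'}=(\xi,s')$. This does not change $\kappa(t_j;t_{j'})$. Only the shared error can occur twice in $Y_jY_{j'}$, so
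$$\mathbb E[\zeta_j\zeta_{j'}\mid\mathcal T]=\Sigma_r(\xi,s;\xi,s')+\sigma^2\mu_{2r-2}(s,s').$$
The proportion of aligned pairs is $r\,(m-r)_{r-1}/(m)_r$, where $(m)_r$ is the falling factorial. This equals $1/m$ if $r=1$. It equals $(1+o(1))\,r/m$ if $r\ge2$, because then $m\to\infty$ by (1).

Lemma 4 and $w_\nu^2\le w_\nu$ handle the remaining pairs:

| Pair | Proportion | $\sum_\nu w_\nu^2\gamma_\nu$ |
|---|---|---|
| disjoint | $1-O(1/m)$ | $V_{\rm curve}$ |
| aligned | $(1+o(1))\,r/m$ | $(V_{\rm point}+\sigma^2V_{\rm noise})/r$ |
| crossed | $O(1/m)$ | $O(D^{3/4})$ |
| $q\ge2$ | $O(m^{-q})$ | $O(D\ell^{q-1})$ |

Summing the rows, and using (1), (9) and $D\to\infty$, we get
$$n\,\mathbb EQ=V_{\rm curve}+(1+o(1))\frac{V_{\rm point}+\sigma^2V_{\rm noise}}m+o\Big(\frac Dm\Big)=(1+o(1))\,nV.\tag{12}$$

### 4.4 Concentration

Given $\mathcal T$, different curves are still independent and their terms are centred. Hence $nQ$ is the average over $(i,j,j')$ of
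$$U_{ijj'}=\mathbb E[\zeta_{ij}\zeta_{ij'}\mid\mathcal T]\;\kappa(t_{ij};t_{ij'}).$$
This is a function of the at most $2r$ design points in $t_{ij}$ and $t_{ij'}$. So Lemma 2 applies with $\pi=4r^2/N$.

By (X1) and (3), $|U_{ijj'}|\le\Gamma|\kappa(t_{ij};t_{ij'})|\le\Gamma L$. For a disjoint pair, orthonormality in (4) gives the better bound
$$\mathbb EU_{ijj'}^2\le\Gamma^2\sum_\nu w_\nu^4\le\Gamma^2L .$$
The other pairs have proportion at most $r^2/m$. Thus $\operatorname{Var}(nQ)\lesssim(L+L^2/m)/N$.

By (9), $(nV)^2\gtrsim1+D/m$. Therefore
$$\operatorname{Var}(Q/V)\lesssim\frac LN+\frac{L^2}{DN}\lesssim\frac{D\,\ell^{2r-2}}N\to0 .$$
Together with (12) and Chebyshev's inequality, this proves the second claim in (8).

## 5. Proof of the theorem

By (7), $\|\Delta\|=o_{\mathbb P}(1)$. On the event $\|\Delta\|\le\frac12$, we have
$$\|(I+\Delta)^{-1}\|\le2,\qquad\|(I+\Delta)^{-1}-I\|\le2\|\Delta\| .$$
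On this event, (5) and the conditional triangle inequality give
$$\Big|\,\mathbb E\big[\|\hat\mu-\bar\mu\|_{L^2}^2\mid\mathcal T\big]^{1/2}-Q^{1/2}\Big|\le2\|\Delta\|\;\mathbb E\big[\|Z\|^2\mid\mathcal T\big]^{1/2}.$$
By (8) and Markov's inequality, the right side is $o_{\mathbb P}(1)V^{1/2}$. Since $Q=(1+o_{\mathbb P}(1))V$, the variance statement follows.

On the same event, (5) gives
$$\big|\,\|\bar\mu-\mu\|_{L^2}-B\,\big|\le2\|Z'\|,$$
which is $o_{\mathbb P}(1)B$ by (6). This is the bias statement. Adding the conditional variance and the squared bias gives (2). ∎
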